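\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\hth}{\widehat\theta_1}
\newcommand{\CLT}{\widehat{\mathrm{CI}}^{\mathtt{CLT}}_{\alpha}}
\newcommand{\clip}{\widehat{\mathrm{CI}}^{\mathtt{clip}}_{\alpha,k}}
\newcommand{\grad}{\widehat{\mathrm{CI}}^{\partial}_{\alpha,k}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\uf}{\underline{f}}
\newcommand{\bP}{\bar P}
\newcommand{\bz}{\bar z}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmin}{arg\,min}
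\title{Honest Inference for Stochastic Optimization\\ with Sub-Gaussian Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Takatsu and Kuchibhotla construct confidence sets for a risk minimizer by sample splitting and studentization. Their diameter bound needs control of a squared empirical process, and the confidence level enters it as a multiplicative factor. We show that the squared-process condition is unnecessary for IID data, and that the multiplicative factor cannot be removed for their set. We then introduce a clipped set that is always contained in theirs and is asymptotically valid under the same Lindeberg condition. With exponentially high probability, its diameter is at most the classical M-estimation rate plus a term that depends on the confidence level and on single loss differences only. A lower bound for each individual problem shows that no honest set avoids this term. For convex losses the coverage can be made asymptotically exact. In misspecified linear regression with heavy tails, the diameter is of order $\sqrt{(d+\log(1/\alpha))/n}$ throughout the range $n\gtrsim d+\log(1/\alpha)$.
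\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Let $Z_1,\ldots,Z_N$ be independent observations with laws $P_1,\ldots,P_N$, and let $m_\theta$ be a loss indexed by a (pseudo-)metric space $(\Theta,\|\cdot\|)$. The target is a point $\theta^*$ with
\[
\theta^*\in\argmin_{\theta\in\Theta}\,\E[m_\theta(Z_i)]\quad\text{for every } i.
\]
A confidence set is \emph{honest} if it covers $\theta^*$ with probability at least $1-\alpha-o(1)$, uniformly over a class of laws. \citet{TK}, cited below as [TK], obtain such a set as follows. They compute an estimator $\hth$ on one part of the data. On the other part, of size $n$, they retain each $\theta$ whose risk a one-sided $t$-test does not declare larger than that of $\hth$. The resulting set $\CLT$ is valid under a Lindeberg condition, whatever the dimension of $\Theta$ [TK, Theorem 8]. Its diameter adapts to the unknown curvature of the risk [TK, Theorem 13].

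\paragraph{Motivation: The Cost of a Prescribed Level}
The classical rate theorem for M-estimators uses a curvature condition (A1) and a maximal inequality (A2), and gives a rate $\delta_n$. The diameter theorem of [TK] falls short of this benchmark in three respects.
\begin{enumerate}
\item \textbf{Assumptions}: It also needs a maximal inequality for the squared losses, and a second-moment condition at $\hth$; these are (A4) and (A5) there. In linear regression with $q_x\ge4$ moments on the covariates, they lead to the requirement $n\gtrsim(d\log d)^{q_x/(q_x-2)}$.
\item \textbf{Confidence level}: A power of the normal quantile $z_\alpha$ multiplies the entire rate. For a mean with covariance $\Sigma$ the bound has order $z_\alpha\sqrt{\mathrm{tr}(\Sigma)/n}$, while Gaussian data allow $\sqrt{\mathrm{tr}(\Sigma)/n}+z_\alpha\sqrt{\lambda_{\max}(\Sigma)/n}$.
\item \textbf{Failure probability}: To hold with probability $1-\varepsilon$, the bound is inflated by a power of $1/\varepsilon$.
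\end{enumerate}
The union of sets over $\lceil\log_2(1/\alpha)\rceil$ batches [TK, Theorems 5 and 12] avoids the first difficulty, but not the other two.

\paragraph{Summary of Methods and Contributions}
The $t$-statistic is not monotone in the data, and a single large loss difference can prevent it from rejecting. We write the $t$-test as a maximization of a sum of parabolas and flatten each parabola at both ends. This gives a set $\clip\subseteq\CLT$, indexed by an integer $k$ of order $\log(1/\alpha)$ or larger. No scale, curvature or rate has to be known. The results are as follows.
\begin{enumerate}
\item For IID data, the diameter theorem for $\CLT$ holds under (A1) and (A2) alone (Theorem~\ref{thm:clt}). The other restrictions are real for that set: the factor $1+z_\alpha$ is attained, and in regression the set can be unbounded when $d\gtrsim n^{1-2/q_x}$ (Proposition~\ref{prop:neg}).
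\item The miscoverage of $\clip$ is at most $\alpha$ up to a relative error governed by the Lindeberg quantity of [TK] (Theorem~\ref{thm:valid}).
\item The main result, Theorem~\ref{thm:main}, closes all three gaps. For IID data and a suitable initial estimator,
\begin{equation}\label{eq:headline}
\PP\Big(\Diam\big(\clip\big)\le C(\delta_n+u_{n,k})\Big)\ge1-2e^{-k}.
\end{equation}
The term $u_{n,k}$ involves no empirical process. Under finite variance it is the distance at which the excess risk overtakes $\sqrt{k/n}$ times the standard deviation of the loss difference. Theorem~\ref{thm:lower} shows that such a term is necessary.
\item A second diameter bound holds with no assumption on curvature, complexity or moments (Theorem~\ref{thm:free}).
\item For convex losses, a still smaller set has asymptotically exact coverage (Theorem~\ref{thm:exact}).
\end{enumerate}
Bounds of the form \eqref{eq:headline} are known for robust \emph{estimators} \citep{LM21,OR23}, and for confidence intervals for a univariate mean \citep{DLLO,HMN26}. An estimation bound depends on unknown features of the law, so it does not yield a confidence set. To our knowledge, \eqref{eq:headline} is new for honest sets in general M-estimation. Section~\ref{sec:history} records the origin of the ideas that we use.

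\paragraph{Organization.} Section~\ref{sec:construction} defines the set and Section~\ref{sec:valid} treats its validity. Section~\ref{sec:rates} contains the upper and lower bounds on the diameter. Section~\ref{sec:exact} concerns exact coverage, Section~\ref{sec:app} gives applications, and Section~\ref{sec:conc} states what remains open. The supplement contains the proofs.

\paragraph{Notation.} The letters $c,C$ denote positive constants that may change between occurrences. They are universal unless a dependence is stated. We write $\bar\Phi$ for the standard normal tail, and fix $\alpha\in(0,1/2)$ with $\bar\Phi(z_\alpha)=\alpha$. For $w\in\mathbb R^n$, let $S(w)=\sum_iw_i$ and $V(w)=\|w\|_2$. We write $a\vee b=\max\{a,b\}$. All events are assumed measurable, and every supremum over a function class is assumed to reduce to a countable one.

\section{Construction of the Clipped Set}\label{sec:construction}
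Split the data into $\mathcal D_1$, of size $n_1$, and $\mathcal D_2$, of size $n\ge2$. Relabel so that $\mathcal D_2=\{Z_1,\ldots,Z_n\}$, and let $\hth$ be any function of $\mathcal D_1$. Let $\PP_n$ be the empirical measure of $\mathcal D_2$, let $\bP=n^{-1}\sum_{i\le n}P_i$, and define
\[
f_\theta=m_\theta-m_{\theta^*},\qquad \CC(\theta)=\bP f_\theta,\qquad \hC=\CC(\hth),\qquad W_i(\theta)=(m_\theta-m_{\hth})(Z_i).
\]
Each $f_\theta$ is assumed integrable, except in Theorem~\ref{thm:free}. With $\widehat\sigma(\cdot)$ the sample standard deviation on $\mathcal D_2$, the set of [TK] is
\begin{align*}
\CLT&=\big\{\theta:\PP_n(m_\theta-m_{\hth})\le n^{-1/2}z_\alpha\,\widehat\sigma(m_\theta-m_{\hth})\big\}\\
&=\big\{\theta:S(W(\theta))\le z\,V(W(\theta))\big\},\qquad\text{where}\quad z=z_\alpha\sqrt{\frac{n}{n-1+z_\alpha^2}}.
\end{align*}
Put $\bz=z_\alpha\vee1$, so that $z\le\bz$. The inequality $S(w)>zV(w)$ holds exactly when $\sum_i(\lambda w_i-\lambda^2w_i^2/2)>z^2/2$ for some $\lambda\ge0$. We replace the parabola $t-t^2/2$ by the bounded, non-decreasing function
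\[
\rho(t)=\psi(t)-\psi(t)^2/2,\qquad\text{where}\quad\psi(t)=\max\{-1,\min\{t,1\}\}.
\]
Throughout, $k$ is an integer with $k\ge2\bz^2$. The default is $k=\lceil4\log(1/\alpha)\rceil$. Call $\lambda\ge0$ \emph{admissible} for $w$ if $\lambda w_i<-1$ for at most $k$ indices $i$, and define
\begin{equation}\label{eq:clip}
G_k(w)=\sup_{\lambda\text{ admissible}}\,\sum_{i=1}^n\rho(\lambda w_i),\qquad
\clip=\big\{\theta\in\Theta:G_k(W(\theta))\le z^2/2\big\}.
\end{equation}
The sum is piecewise quadratic in $\lambda$, so membership can be tested in $O(n\log n)$ operations.

\begin{proposition}\label{prop:basic}
\begin{enumerate}[label=\normalfont(\alph*)]
\item $G_k$ is non-decreasing in each coordinate, and $G_k(sw)=G_k(w)$ for $s>0$.
\item If $S(w)>zV(w)$, then $G_k(w)>z^2/2$. Hence $\clip\subseteq\CLT$ for every sample.
\item If $\max_i|w_i|\le V(w)/(4\sqrt k)$, the converse of {\normalfont(b)} holds.
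\end{enumerate}
\end{proposition}
Thus the two sets differ only at points where one observation carries a visible share of the sum of squares. Such points determine the diameter in the examples of Proposition~\ref{prop:neg}.

\section{Validity}\label{sec:valid}
Conditionally on $\mathcal D_1$, let $\xi_i=P_if_{\hth}-f_{\hth}(Z_i)$ and $B^2=\sum_i\E[\xi_i^2\mid\mathcal D_1]$. Define
\begin{equation}\label{eq:L}
\widehat L(t)=\sum_{i=1}^n\E\left[\frac{\xi_i^2}{B^2}\min\left\{1,\frac{t|\xi_i|}{B}\right\}\,\middle|\,\mathcal D_1\right],\qquad \widehat\Delta=\frac{n\hC}{B}.
\end{equation}
If $B=0$, then $\theta^*$ is covered almost surely, and we set $\widehat L=0$. If $B=\infty$, we set $\widehat L=1$. The quantity $\widehat L(1)$ is the remainder in [TK, Theorem 8], and $\widehat L(t)\le t\widehat L(1)$ for $t\ge1$.

\begin{theorem}\label{thm:valid}
There are universal constants $c,C,C'$ such that, on the event $\widehat L(\sqrt k)\le c$,
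\[
\PP\big(\theta^*\notin\clip\mid\mathcal D_1\big)\le\alpha\exp\big\{C\bz^2\widehat L(\bz)\big\}\le\min\big\{\alpha+C'\widehat L(1),\;e^{1/8}\alpha^{3/4}\big\}.
\]
If $\mathcal D_2$ is IID, $n\ge2k$ and $0<B<\infty$, the same probability is at most $16k/\widehat\Delta^2$, with no condition on $\widehat L$.
\end{theorem}
The proof is in Section~\ref{sec:pf-valid}. For fixed $\alpha$ and $k$, the set is honest over any class on which $\widehat L(1)\to0$ in probability uniformly. For IID data it is also honest when $\widehat\Delta\to\infty$ in the same sense. These are the two regimes used in the applications of [TK]. Since $e^{1/8}\alpha^{3/2}\le\alpha$, the set with nominal level $\alpha^2$ has miscoverage at most $\alpha$, with no remainder, whenever $\widehat L(\sqrt k)\le c$.

\begin{remark}[The range is sharp]\label{rem:BS}
Consider a univariate mean with standardized third absolute moment $K_3$, so that $\widehat L(t)\le K_3t/\sqrt n$. The last statement gives finite-sample coverage $1-\alpha$ on the class $K_3\le c\sqrt{n/\log(1/\alpha)}$. Now let $e^{-N}\le\alpha\le1/4$, and suppose that some set has coverage $1-\alpha$ on the class $K_3\le3\sqrt{N/\log(1/\alpha)}$. Then that set is unbounded with probability at least $1/2$ under every $P$ with a third moment.

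This follows from the argument of \citet{BS56}. Take $p=\log(1/\alpha)/(4N)$, and let $Q_M$ mix $P$ with a point mass at $M$ of weight $p$. As $M\to\infty$, the value of $K_3$ under $Q_M$ has a limit of at most $p^{-1/2}$, so $Q_M$ eventually lies in the class. Moreover $Q_M^{\otimes N}\ge(1-p)^NP^{\otimes N}\ge2\alpha P^{\otimes N}$. Under $P$, the mean of $Q_M$ is therefore covered with probability at least $1/2$ for all large $M$, and Fatou's lemma applies.
\end{remark}

\section{Convergence Rates of the Confidence Sets}\label{sec:rates}
The two classical conditions are stated as in [TK].
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=2cm]
\item For some $c_0>0$ and $\gamma\ge0$, we have $\CC(\theta)\ge c_0\|\theta-\theta^*\|^{1+\gamma}$ for all $\theta$.
\item For all $\delta>0$, we have $\E\sup_{\|\theta-\theta^*\|<\delta}|(\PP_n-\bP)f_\theta|\le\phi_n(\delta)$, where $\phi_n(\delta)/\delta^q$ is non-increasing for some $q<1+\gamma$.
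\end{enumerate}
Let $\delta_n>0$ be any number with $\phi_n(\delta_n)\le c_0\delta_n^{1+\gamma}$. In the notation of [TK], $\delta_n=(r_{n}^2/c_0)^{1/(1+\gamma)}$.

\subsection{Diameter Bounds for the Studentized Set}
\begin{theorem}\label{thm:clt}
Let $\mathcal D_2$ be IID and assume {\normalfont(A1)} and {\normalfont(A2)}. For every $\varepsilon\in(0,1)$, with probability at least $1-\varepsilon$,
\[
\Diam\big(\CLT\big)\le C\left\{\left(\frac{1+z_\alpha}{\varepsilon}\right)^{1/(1+\gamma-q)}\delta_n+\big(\hC/c_0\big)^{1/(1+\gamma)}\right\},
\]
where $C$ depends only on $\gamma$ and $q$.
\end{theorem}
For IID data, this is [TK, Theorem 13] without (A4) and (A5), and without the term that (A4) adds to the rate. The initial estimator enters only through its excess risk, which either of their conditions (A3) and (A5) bounds. The reason is Khintchine's inequality: a standard deviation is an average of Rademacher sums, and (A2) already controls those. The next result shows where the analysis of $\CLT$ must stop.

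\begin{proposition}\label{prop:neg}
\begin{enumerate}[label=\normalfont(\alph*)]
\item For all $n,d$ there is a law on $\mathbb R^d$ with identity covariance such that, for squared loss and $\hth=\theta^*$, we have $\Diam(\CLT)\ge2(1+z_\alpha)\sqrt{d/n}$ with probability at least $1/e$.
\item Let $q_x>2$, $z>1$ and $d\ge2n^{1-2/q_x}/(z-1)$. There is a linear model with independent standard normal errors and $\E|u^\top X|^{q_x}\le2q_x^{q_x/2}\{\E(u^\top X)^2\}^{q_x/2}$ for all $u$, in which $\CLT$ is unbounded with probability at least $1/(2e)$, whatever $\hth$ is.
\end{enumerate}
\end{proposition}

\subsection{Diameter Bounds for the Clipped Set}
For an integrable function $g$ and $t>0$, define the seminorm
\[
\kappa_t(g)=\sup\big\{\bP[h\,(g-\bP g)]:\ |h|\le1,\ \bP h^2\le t\big\}.
\]
It measures how far the mean of $g$ moves under a small bounded tilt of $\bP$. Clearly $\kappa_t(g)\le\bP|g-\bP g|$, and $\kappa_t(g)\le\{t\,\mathrm{Var}_{\bP}(g)\}^{1/2}$. Also $\kappa_{st}\le\sqrt s\,\kappa_t$ for $s\ge1$.
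\begin{enumerate}[label=\textbf{(K)},leftmargin=2cm]
\item For all $\delta>0$, we have $\kappa_{k/n}(f_\theta)\le\omega_k(\delta)$ whenever $\|\theta-\theta^*\|<\delta$, where $\omega_k(\delta)/\delta^q$ is non-increasing.
\end{enumerate}
Let $u_{n,k}>0$ be any number with $\omega_k(u_{n,k})\le c_0u_{n,k}^{1+\gamma}$.

For IID data, (K) is not an additional assumption, because $\omega_k=10\sqrt k\,\phi_n$ is always allowed (Lemma~\ref{lem:kappa}). If $\bP f_\theta^2\le\omega_{\mathtt{pop}}^2(\delta)$ on the ball of radius $\delta$, and $\omega_{\mathtt{pop}}(\delta)/\delta^q$ is non-increasing, one may take $\omega_k=\sqrt{k/n}\,\omega_{\mathtt{pop}}$. This choice typically does not involve the dimension.

Let $T_k(g)$ be the average of the values of $g$ on $\mathcal D_1$ after discarding the $k$ largest and the $k$ smallest. The \emph{trimmed minimax estimator} is
\begin{equation}\label{eq:init}
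\hth\in\argmin_{\theta\in\Theta}\,\sup_{\theta'\in\Theta}\,T_k(m_\theta-m_{\theta'}).
\end{equation}
For squared loss, an estimator of this form was studied by \citet{OR23}. We assume that the minimum is attained. An optimization error $\tau$ would add $4\tau$ to the bound on $\hC$ below.

\begin{theorem}\label{thm:main}
Let the observations be independent, let $n\ge400k$, and assume {\normalfont(A1)}, {\normalfont(A2)} and {\normalfont(K)}. There is a constant $C$, depending only on $\gamma$ and $q$, such that the following hold for every $\varepsilon\in(0,1)$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For any initial estimator, with probability at least $1-\varepsilon$,
\[
\Diam\big(\clip\big)\le C\varepsilon^{-C/k}\Big\{\delta_n+u_{n,k}+\big(\hC/c_0\big)^{1/(1+\gamma)}\Big\}.
\]
\item If all observations are IID, $n_1=n$, and $\hth$ is given by \eqref{eq:init}, then with probability at least $1-2\varepsilon$,
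\[
\Diam\big(\clip\big)\le C\varepsilon^{-C/k}(\delta_n+u_{n,k}).
\]
\end{enumerate}
\end{theorem}
Taking $\varepsilon=e^{-k}$ gives \eqref{eq:headline}. To reach a failure probability $\varepsilon$ smaller than $\alpha$, one takes $k\asymp\log(1/\varepsilon)$. The validity bound of Theorem~\ref{thm:valid} is unchanged by this choice, as long as $\widehat L(\sqrt k)\le c$.

\subsection{Localizing the Diameter Analysis}
Theorem~\ref{thm:main} is deduced from a statement that involves no metric and no power laws. Since $G_k$ is monotone, it is also enough to control the losses from below. Let $\uf_\theta$ be any functions with
\begin{equation}\label{eq:minorant}
\uf_\theta\le f_\theta\quad\text{and}\quad\bP\uf_\theta\ge\CC(\theta)/2,
\end{equation}
for instance $\uf_\theta=f_\theta$. For $r>0$, define
\[
\mathcal E(r)=\E\sup_{\theta\in\Theta}\frac{|(\PP_n-\bP)\uf_\theta|}{\CC(\theta)\vee r},\qquad
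\mathcal K(r)=\sup_{\theta\in\Theta}\frac{\kappa_{k/n}(\uf_\theta)}{\CC(\theta)\vee r}.
\]
\begin{theorem}\label{thm:ratio}
Let the observations be independent, let $n\ge400k$, and suppose that $\mathcal E(r)\vee\mathcal K(r)\le\eta$. Each of the following holds with probability at least $1-(C\eta)^{ck}$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item Every $\theta\in\clip$ satisfies $\CC(\theta)\le r\vee(\hC/\eta)$.
\item If all observations are IID and $n_1=n$, the estimator \eqref{eq:init} satisfies $\hC\le8r$.
\end{enumerate}
\end{theorem}

\subsection{A Diameter Bound without Assumptions}
Let $\mathcal I\subseteq\{1,\ldots,n\}$ contain each index with probability $1/k$, independently of everything else. Let $\widehat{\mathrm{CI}}^\dagger_{\mathcal I}=\{\theta:\sum_{i\in\mathcal I}W_i(\theta)\le0\}$. This is the level-$1/2$ set of [TK], computed from about $n/k$ observations.
\begin{theorem}\label{thm:free}
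Let the observations be independent and the loss be real-valued. For every $A\subseteq\Theta$, possibly depending on $\mathcal D_1$,
\[
\PP\big(\clip\cap A\ne\emptyset\mid\mathcal D_1\big)\le\Big\{C\,\PP\big(\widehat{\mathrm{CI}}^\dagger_{\mathcal I}\cap A\neq\emptyset\mid\mathcal D_1\big)\Big\}^{ck}.
\]
\end{theorem}
Take $A$ to be the complement of a ball. Any radius bound for the plain set on the subsample, holding with a sufficiently large constant probability, then holds for $\clip$ with probability $1-e^{-k}$. It does not matter how that bound was obtained.

\subsection{Lower Bounds}
A small confidence set that covers $\theta^*$ yields an accurate estimator. The term $\delta_n$ is therefore necessary in every model where it is the minimax estimation rate. For $u_{n,k}$ more is true: there is a lower bound for each loss and at each law.

Let $Z_1,\ldots,Z_N$ be IID from $P$, and let $\mathcal Q$ consist of the laws $Q$ with $1/2\le dQ/dP\le3/2$. Tilts of this kind change moments by bounded factors only. Assume that each $Q\in\mathcal Q$ has a risk minimizer $\theta(Q)$, with $\theta(P)=\theta^*$.

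\begin{theorem}\label{thm:lower}
Let $\widehat{\mathrm{CI}}$ be any set with $Q^{\otimes N}(\theta(Q)\in\widehat{\mathrm{CI}})\ge1-\alpha$ for all $Q\in\mathcal Q$, and put $t=\log(1/\alpha)/N$. For every $\theta$ with $\kappa_t(f_\theta)\ge8\CC(\theta)$, there is a non-random $\theta'$ such that
\[
\kappa_t(f_{\theta'})\ge\kappa_t(f_\theta)/2\quad\text{and}\quad P^{\otimes N}\big(\{\theta^*,\theta'\}\subseteq\widehat{\mathrm{CI}}\big)\ge1-\alpha-\alpha^{7/16}.
\]
In particular, suppose that $\kappa_t(f_\theta)\le a\|\theta-\theta^*\|^q$ for all $\theta$, with $0<q<1+\gamma$, and put $u=(a/c_0)^{1/(1+\gamma-q)}$. Suppose that this bound and {\normalfont(A1)} are attained up to a factor $K\ge1$: for each $\delta\in(0,u]$, some $\theta$ has $\CC(\theta)\le Kc_0\delta^{1+\gamma}$ and $\kappa_t(f_\theta)\ge a\delta^q/K$. Then $\Diam(\widehat{\mathrm{CI}})\ge cu$ with the same probability, where $c$ depends only on $K,\gamma,q$.
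\end{theorem}
For a balanced split and the default $k$, the seminorms $\kappa_t$ and $\kappa_{k/n}$ agree up to a universal factor. The lower bound $u$ then has the order of $u_{n,k}$. Table~\ref{tab:summary} compares the upper bounds.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Set & Result & Assumptions & Diameter for a mean\\
\midrule
$\CLT$ & [TK, Thms.~13, 15] & (A1), (A2), (A4), (A5) & $C_\varepsilon(1+z_\alpha)\sqrt{d/n}$\\
$\CLT$ & Theorem~\ref{thm:clt} & (A1), (A2) & $\varepsilon^{-1}(1+z_\alpha)\sqrt{d/n}$\\
$\clip$ & Theorem~\ref{thm:main} & (A1), (A2) & $\sqrt{\{d+\log(1/\alpha)+\log(1/\varepsilon)\}/n}$\\
\bottomrule
\end{tabular}
\caption{Diameter bounds holding with probability $1-\varepsilon$ for IID data. The last column is for a mean in $\mathbb R^d$ with identity covariance, up to constants and the error of $\hth$.}
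\label{tab:summary}
\end{table}

\section{Exact Coverage for Convex Losses}\label{sec:exact}
The sets above are conservative when $\widehat\Delta$ is large. Section 6.1 of [TK] suggests moving $\hth$ toward the candidate $\theta$, and leaves the analysis open. For convex losses, monotonicity lets us pass to the limit of this device. Let $\Theta=\mathbb R^d$, let $\theta\mapsto m_\theta$ be real-valued and convex, and define
\[
W_i^\partial(\theta)=\lim_{s\downarrow0}\frac{m_\theta(Z_i)-m_{\theta+s(\hth-\theta)}(Z_i)}{s},\qquad
\grad=\big\{\theta:G_k(W^\partial(\theta))\le z^2/2\big\}.
\]
Let $\widehat L^\partial$ and $B^\partial$ be defined as in \eqref{eq:L}, with $W_i^\partial(\theta^*)$ in place of $\xi_i$.
\begin{theorem}\label{thm:exact}
For every sample, $\grad\subseteq\clip$, so all the diameter bounds above hold for $\grad$. Suppose that each $\theta\mapsto P_if_\theta$ is differentiable at $\theta^*$. On the event where $B^\partial>0$ and $\widehat L^\partial(\sqrt k)\le c$,
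\[
\alpha(1-C\Lambda)\le\PP\big(\theta^*\notin\grad\mid\mathcal D_1\big)\le\alpha e^{C\Lambda},\qquad\text{where}\quad\Lambda=\bz^2\widehat L^\partial(\bz).
\]
\end{theorem}
The initial estimator need not be consistent, and $d$ is arbitrary.

\section{Statistical Applications}\label{sec:app}
In this section the observations are IID, $n_1=n\ge400k$, and $\hth$ is the estimator \eqref{eq:init}. The diameter bounds are proved in Section~\ref{sec:pf-app}.

\subsection{High-dimensional Mean Inference}
Let $Z\in\mathbb R^d$ have mean $\theta^*$ and covariance $\Sigma$, and take $m_\theta(Z)=\|Z-\theta\|_2^2$.

\paragraph{Validity.} Here $W_i^\partial(\theta^*)=2(Z_i-\theta^*)^\top(\hth-\theta^*)$. If every projection $u^\top Z$ has standardized third absolute moment at most $K_3$, then $\widehat L^\partial(t)\le K_3t/\sqrt n$. When $K_3^2k\le cn$ and $B^\partial>0$, Theorem~\ref{thm:exact} applies with $\Lambda\le K_3\bz^3/\sqrt n$, in any dimension.

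\paragraph{Width Analysis.}
\begin{corollary}\label{cor:mean}
With probability at least $1-2e^{-k}$,
\[
\Diam_{\|\cdot\|_2}\big(\clip\big)\le C\left\{\sqrt{\frac{\mathrm{tr}(\Sigma)}{n}}+\sqrt{\frac{k\,\lambda_{\max}(\Sigma)}{n}}\right\}.
\]
\end{corollary}
With the default $k$, this is the order of the $(1-\alpha)$-quantile of the error of a Gaussian sample mean. Here $\Sigma$ is unknown, and the bound uses two moments only.

\subsection{High-dimensional Misspecified Linear Regression}
Take $m_\theta(X,Y)=(Y-\theta^\top X)^2$. Let $\Gamma=\E[XX^\top]$ be invertible, and put $\zeta=Y-X^\top\theta^*$ and $\|u\|_\Gamma^2=u^\top\Gamma u$.
\begin{enumerate}[label=\textbf{(R)},leftmargin=2cm]
\item There are $\bar\sigma$ and $K$ such that, whenever $\|u\|_\Gamma=1$, we have $\E[\zeta^2(u^\top X)^2]\le\bar\sigma^2$ and $\E\min\{(u^\top X)^2,K^2\}\ge1/2$.
\end{enumerate}
A bounded conditional second moment of $\zeta$ gives the first part. An $L_{q_x}$--$L_2$ norm equivalence for $X$, with any $q_x>2$, gives the second. These are conditions (B1) and (B2) of [TK].

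\paragraph{Validity.} Here $W_i^\partial(\theta^*)=2\zeta_iX_i^\top(\hth-\theta^*)$. The statement made for the mean holds with $\zeta X$ in place of $Z$.

\paragraph{Width Analysis.}
\begin{corollary}\label{cor:ols}
Assume {\normalfont(R)} and $n\ge CK^2(d+k)$. With probability at least $1-2e^{-k}$,
\[
\Diam_{\|\cdot\|_\Gamma}\big(\clip\big)\le C\bar\sigma\sqrt{\frac{d+k}{n}}.
\]
\end{corollary}
For $\alpha<1/2$, [TK, Theorem 21] needs $q_x\ge4$ and $n\gtrsim(d\log d)^{q_x/(q_x-2)}$. By Proposition~\ref{prop:neg}(b), no analysis of $\CLT$ can reach the range of Corollary~\ref{cor:ols}.

\subsection{Manski's Discrete Choice Model}
Take $m_\theta(X,Y)=-\tfrac12Y\mathrm{sgn}(\theta^\top X)$, with $Y\in\{-1,1\}$ and $\theta$ on the unit sphere of $\mathbb R^d$. Let $d_\Delta(\theta,\theta')$ be the probability that $\theta^\top X$ and $\theta'^\top X$ have different signs. Assume $\CC(\theta)\ge c_0d_\Delta(\theta,\theta^*)^{1+\gamma}$, which follows from the margin condition (B4) of [TK].

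\paragraph{Validity.} Since $|\xi_i|\le2$, Theorem~\ref{thm:valid} applies with $\widehat L(t)\le2t/B$.

\paragraph{Width Analysis.}
\begin{corollary}\label{cor:manski}
If $d\le n$, then with probability at least $1-2e^{-k}$,
\[
\Diam_{d_\Delta}\big(\clip\big)\le C\left(\frac{d\log(en/d)+k}{n}\right)^{1/(1+2\gamma)},
\]
where $C$ depends only on $c_0$ and $\gamma$.
\end{corollary}
The bound in [TK, Theorem 24] contains the product of $d\log(n/d)$ and $(1+z_\alpha)^2$, where ours has a sum. Their upper bound (B6), used to handle the initial estimator, is not needed.

\section{Concluding Remarks}\label{sec:conclusions}\label{sec:conc}
A monotone version of the $t$-test gives honest sets in which the confidence level costs only an additive term of the optimal order. The results have the following limits.
\begin{itemize}
\item \textbf{The complexity term.} We do not claim that $\delta_n$ is optimal for every problem. Estimators can improve on Rademacher complexities \citep{BM25}, and we do not know whether a universal honest set can do so.
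\item \textbf{Very heavy tails.} When $\widehat L(\sqrt k)>c$ and $\widehat\Delta$ is small, Theorem~\ref{thm:valid} says nothing. The larger set $\CLT$ keeps the bound $\alpha+C\widehat L(1)$, whose remainder is then at least of order $k^{-1/2}$.
\item \textbf{Exactness and dependence.} Exact coverage is proved for convex losses only. We use independence and sample splitting throughout.
\item \textbf{Constants and computation.} The constants are not optimized. We give no efficient algorithm for \eqref{eq:init}, although any other initial estimator may be used in Theorem~\ref{thm:main}(a).
\end{itemize}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\renewcommand{\theHsection}{S.\arabic{section}}
\renewcommand{\theHequation}{E.\arabic{equation}}
\begin{center}\Large\bf Supplement\end{center}

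\section{Review of Related Work}\label{sec:history}
\begin{itemize}
\item The framework, the sets $\CLT$ and $\widehat{\mathrm{CI}}^\dagger$, and the three applications are from [TK]. Sample splitting followed by a univariate normal approximation goes back to \citet{RV06}; see also \citet{KR24}.
\item Bounded influence functions were used for sub-Gaussian mean estimation by \citet{Cat12}. The variational form of the $t$-test is that of Euclidean likelihood \citep{Owen}. For a univariate mean, \citet{DLLO} and \citet{HMN26} determine when sub-Gaussian intervals exist, and Remark~\ref{rem:BS} is in the same spirit. \citet{OOR25} prove Gaussian tail approximations for trimmed means. \citet{WR26} bound the diameter of sets based on e-statistics; for a multivariate mean they use a known covariance bound.
\item Lemma~\ref{lem:uniform} controls truncated sums by contraction and Talagrand's inequality, following \citet{LM21} and \citet{OR23}. Minimax estimators like \eqref{eq:init} appear in \citet{AC11} and \citet{LL20}. The use of minorants comes from the small-ball method \citep{Men15}.
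\item Theorem~\ref{thm:lower} is a two-point argument in the style of \citet{DL91}. \citet{DLSV} give instance-wise bounds for a univariate mean.
\item A studentized directional derivative is used by \citet{CK24}, who also obtain diameter $\sqrt{d/n}$ in regression under growth conditions on $d$. \citet{Tak25} obtains exact coverage by estimating the curvature.
\end{itemize}

\section{Results Quoted from the Literature}
Below, $\epsilon_1,\ldots,\epsilon_n$ are independent Rademacher signs, and $Y_1,\ldots,Y_n$ are independent processes indexed by $g$.
\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=1.4cm]
\item \emph{Self-normalized deviations} \citep{JSW}, in the form of Theorems 2.1 and 2.2 of \citet{SZ16}. Let $\xi_i$ be independent and centered, with $\sum_i\E\xi_i^2=1$. For $y\ge0$, put $\tilde y=y\vee1$, $\ell_i=\E\min\{|\tilde y\xi_i|^2,|\tilde y\xi_i|^3\}$ and $\ell=\sum_i\ell_i$. If $\max_i\ell_i\le1$ and $\ell\le c\tilde y^2$, then
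\[
\PP(S(\xi)>yV(\xi))\le\bar\Phi(y)e^{C\ell}\quad\text{and}\quad\PP(S(\xi)\ge yV(\xi))\ge\bar\Phi(y)(1-C\ell).
\]
\item \emph{Symmetrization and contraction} \citep[Lemma 6.3, Theorem 4.12]{LT91}. We have $\E\sup_g|\sum_i(Y_i-\E Y_i)|\le2\E\sup_g|\sum_i\epsilon_iY_i|$. If the $Y_i$ are centered, then $\E\sup_g|\sum_i\epsilon_iY_i|\le2\E\sup_g|\sum_iY_i|$. If $\varphi$ is $b$-Lipschitz and $\varphi(0)=0$, then $\E\sup_g|\sum_i\epsilon_i\varphi(Y_i)|\le2b\,\E\sup_g|\sum_i\epsilon_iY_i|$.
\item \emph{Khintchine's inequality} \citep{Sza76}. For $w\in\mathbb R^n$, $\|w\|_2\le\sqrt2\,\E|\sum_i\epsilon_iw_i|$.
\item \emph{Talagrand's inequality} \citep[Theorem 1.4]{Tal96}. Let $|Y_i|\le2$, $\Xi=\sup_g|\sum_iY_i|$ and $v\ge\E\sup_g\sum_iY_i^2$. Then $\PP(\Xi\ge\E\Xi+s)\le C\exp\{-cs\log(1+s/v)\}$ for $s>0$.
\item \emph{Finner's inequality} \citep{Fin92}. For $I\subseteq\{1,\ldots,n\}$, let $h_I\ge0$ be a function of $(Z_i)_{i\in I}$. If $a_I\ge0$ and $\sum_{I\ni i}a_I\le1$ for each $i$, then $\E\prod_Ih_I^{a_I}\le\prod_I(\E h_I)^{a_I}$.
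\item \emph{Tail bounds.} For independent $U_i\ge0$, we have $\PP(\sum_i(U_i-\E U_i)\le-s)\le\exp\{-s^2/(2\sum_i\E U_i^2)\}$ \citep{Mau03}. For a sum $M$ of independent indicators, $\PP(M\ge m)\le(e\,\E M/m)^m$. Finally, $0\le-(\log\bar\Phi)'(y)\le1+y$ for $y\ge0$.
\end{enumerate}

\section{Proofs from Section~\ref{sec:construction}}
\begin{lemma}\label{lem:descent}
Let $0<\lambda_0\le\lambda$, $M=\#\{i:\lambda w_i<-1\}$ and $U=\sum_i\psi(\lambda_0w_i)^2$. If $\sum_i\rho(\lambda w_i)>0$, then $\sum_i\rho(\lambda_0w_i/2)>(U-13M)/8$.
\end{lemma}
\begin{proof}
Let $I=\{i:\lambda w_i\ge-1\}$. The terms outside $I$ are negative, so $\sum_{I}\rho(\lambda w_i)>0$. The function $\rho$ is concave on $[-1,\infty)$ and vanishes at zero. Hence $\rho(\lambda_0w_i)\ge(\lambda_0/\lambda)\rho(\lambda w_i)$ on $I$, and $\sum_I\rho(\lambda_0w_i)>0$. For $i\in I$ and $u_i=\psi(\lambda_0w_i)\le\lambda_0w_i$, we have
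\[
\rho(\lambda_0w_i/2)\ge\rho(u_i/2)=\rho(\lambda_0w_i)/2+u_i^2/8.
\]
The sum over $I$ therefore exceeds $(U-M)/8$. Each of the other $M$ terms is at least $-3/2$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:basic}]
(a) Increasing $w$ enlarges the admissible set, and $\rho$ is non-decreasing. Scale invariance is immediate.

(b) Take $\lambda=z/V(w)$. At most $z^2\le k$ indices have $|\lambda w_i|>1$, so $\lambda$ is admissible. Since $\rho(t)\ge t-t^2/2$ for all $t$, we get $G_k(w)\ge zS(w)/V(w)-z^2/2>z^2/2$.

(c) We may assume $V(w)>0$. Put $\lambda_0=4\sqrt k/V(w)$, so that $|\lambda_0w_i|\le1$ and $U=16k$. Suppose that an admissible $\lambda$ has $\sum_i\rho(\lambda w_i)>z^2/2$. If $\lambda>\lambda_0$, Lemma~\ref{lem:descent} gives $\sum_i\rho(\lambda_0w_i/2)>3k/8>z^2/2$. We may thus assume $\lambda\le\lambda_0$. Then $\lambda S(w)>(\lambda^2V(w)^2+z^2)/2\ge\lambda zV(w)$.
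\end{proof}

\section{Proofs from Sections~\ref{sec:valid} and \ref{sec:exact}}\label{sec:pf-valid}
\begin{lemma}\label{lem:null}
Let $\xi_i$ be independent and centered, with $\sum_i\E\xi_i^2=1$. Put $L(t)=\sum_i\E[\xi_i^2\min\{1,t|\xi_i|\}]$ and $\Lambda=\bz^2L(\bz)$. If $L(\sqrt k)\le c$, then
\[
\alpha(1-C\Lambda)\le\PP\big(G_k(\xi)>z^2/2\big)\le\alpha e^{C\Lambda}.
\]
\end{lemma}
\begin{proof}
The function $L$ is non-decreasing, and $L(st)\le sL(t)$ for $s\ge1$. In particular $L(\bz)\le c$. We take $c$ small enough for each of the steps below.

\paragraph{Step 1: the threshold.} We have $\sum_i\E[\xi_i^2\one\{|\xi_i|>(2n)^{-1/2}\}]\ge1/2$, so $L(\bz)\ge\frac12\min\{1,\bz/\sqrt{2n}\}$. Hence $\bz^2/n\le8L(\bz)^2\le L(\bz)$. Since $|(1+s)^{-1/2}-1|\le|s|$ for $s\ge-1/2$, we also have $|z-z_\alpha|\le\bz^3/n$. By (F6),
\begin{equation}\label{eq:thr}
|\log(\bar\Phi(z)/\alpha)|\le2\bz^4/n\le2\Lambda.
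\end{equation}

\paragraph{Step 2: large values of $\lambda$.} Put $m_j=4^j\bz^2$, $\lambda_j=8\sqrt{m_j}$ and $L_j=L(\lambda_j)$. Let $J$ be the least index with $m_J\ge k$. Then $\lambda_J\le16\sqrt k$, so $L_j\le16c$ for $j\le J$. Define
\[
U_j=\sum_i\psi(\lambda_j\xi_i)^2,\qquad M_j=\#\{i:\lambda_{j+1}\xi_i<-1\}.
\]
Let $\Omega$ be the event that $U_j\ge32m_j$ for all $j\le J$ and $M_j\le m_j$ for all $j<J$.

We have $\E U_j\ge64m_j(1-L_j)\ge48m_j$ and $\sum_i\E\psi(\lambda_j\xi_i)^4\le64m_jL_j$. Also $\E M_j\le\lambda_{j+1}^2L(\lambda_{j+1})\le512m_jL_j$. By (F6),
\[
\PP(U_j<32m_j)\le e^{-2m_j/L_j}\le L_j^{m_j},\qquad\PP(M_j>m_j)\le(512eL_j)^{m_j}.
\]
Since $m_j\ge1$ and $512eL_j\le1/e$, both are at most $CL_je^{-m_j}$. Using $L_j\le2^{j+3}L(\bz)$ and $e^{-\bz^2}\le C\alpha$, we obtain
\begin{equation}\label{eq:omega}
\PP(\Omega^c)\le CL(\bz)\sum_{j\ge0}2^je^{-4^j\bz^2}\le C\alpha\Lambda.
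\end{equation}

Call $\lambda$ \emph{rejecting} if $\sum_i\rho(\lambda\xi_i)>z^2/2$, and work on $\Omega$. Suppose that $\lambda>\lambda_J$ is admissible and rejecting. Lemma~\ref{lem:descent}, with $M\le k\le m_J$, shows that the sum at $\lambda_J/2$ exceeds $19m_J/8$. So $\lambda_J/2$ is rejecting. If $\lambda\in(\lambda_j,\lambda_{j+1}]$ is rejecting and $j<J$, the same lemma with $M\le M_j\le m_j$ shows that $\lambda_j/2$ is rejecting. Iterating, we find
\[
\Omega\cap\{G_k(\xi)>z^2/2\}\subseteq\mathcal R:=\{\text{some }\lambda\le\lambda_0\text{ is rejecting}\}.
\]

\paragraph{Step 3: small values of $\lambda$.} Put $\ell_i=\E\min\{|\bz\xi_i|^2,|\bz\xi_i|^3\}$, so that $\sum_i\ell_i=\Lambda$. Let $F_0=\{i:\ell_i>1/3\}$ and $O=F_0\cup\{i:\lambda_0|\xi_i|>1\}$. With $p_i=\PP(i\in O)$,
\[
\sum_ip_i\le3\Lambda+\lambda_0^2L(\lambda_0)\le515\Lambda.
\]
Fix $F\supseteq F_0$ with $s$ elements. We claim that
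\begin{equation}\label{eq:claim}
\PP(O=F,\ \mathcal R)\le\bar\Phi(z)\,e^{C\Lambda}\prod_{i\in F}(e^5p_i).
\end{equation}
If $s>z^2/4$, then (F6) gives $1/\bar\Phi(z)\le2e^{z+z^2/2}\le e^{5s}$. The claim then follows from $\PP(O=F)\le\prod_{i\in F}p_i$.

Now let $s\le z^2/4$ and $y=\sqrt{z^2-s}$. Write $S_F$ and $V_F$ for $S$ and $V$ computed from $(\xi_i)_{i\notin F}$. On $\{O=F\}$ and for $\lambda\le\lambda_0$, no term outside $F$ is clipped, and each term in $F$ is at most $1/2$. A rejecting $\lambda$ thus satisfies $\lambda S_F-\lambda^2V_F^2/2>y^2/2$, which implies $S_F>yV_F$. This event is independent of $\{F\subseteq O\}$, so
\[
\PP(O=F,\ \mathcal R)\le\PP(S_F>yV_F)\prod_{i\in F}p_i.
\]
Since $\E\xi_i^2\le(1+\ell_i)/\bz^2$, the remaining variance $b^2=\sum_{i\notin F}\E\xi_i^2$ is at least $1-s/\bz^2-L(\bz)\ge1/2$. Apply (F1) to $(\xi_i/b)_{i\notin F}$ at $y$. As $\tilde y\le\bz$, the individual terms there are at most $3(\tilde y/\bz)^2\ell_i\le1$. Their sum is at most $3\tilde y^2L(\bz)\le3\Lambda$. The hypotheses of (F1) hold, and $\PP(S_F>yV_F)\le\bar\Phi(y)e^{C\Lambda}$. If $s\ge1$, then $z\ge2$, and (F6) gives $\log(\bar\Phi(y)/\bar\Phi(z))\le(1+z)s/z\le2s$. This proves \eqref{eq:claim}.

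Summing over $F$ gives $\PP(\mathcal R)\le\bar\Phi(z)e^{C\Lambda}\prod_i(1+e^5p_i)\le\bar\Phi(z)e^{C'\Lambda}$. Together with \eqref{eq:thr} and \eqref{eq:omega}, this is the upper bound.

\paragraph{Step 4: the lower bound.} We may assume $\Lambda\le1/8$. For $y\in(z,2\bz]$, (F1) applies with $\ell\le8\Lambda\le1$ and $\ell\le2\tilde y^2L(\bz)$. If $S(\xi)\ge yV(\xi)$, then either $S(\xi)>zV(\xi)$ or $V(\xi)=0$, and the latter implies $\Omega^c$. By Proposition~\ref{prop:basic}(b),
\[
\PP(G_k(\xi)>z^2/2)\ge\bar\Phi(y)(1-C\Lambda)-\PP(\Omega^c).
\]
Let $y\downarrow z$, and use \eqref{eq:thr} and \eqref{eq:omega}.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:valid}]
Condition on $\mathcal D_1$. Since $\theta^*$ minimizes each marginal risk, $W_i(\theta^*)=\xi_i-P_if_{\hth}\le\xi_i$. Proposition~\ref{prop:basic}(a) and Lemma~\ref{lem:null} give the first inequality.

For the second, decrease $c$ so that $C\Lambda\le\bz^2/8$, where $\Lambda=\bz^2\widehat L(\bz)$. As $\bz^2\le1+2\log(1/\alpha)$, we get $\alpha e^{C\Lambda}\le e^{1/8}\alpha^{3/4}$. Hence
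\[
\alpha(e^{C\Lambda}-1)\le C\Lambda\,\alpha e^{C\Lambda}\le Ce^{1/8}\bz^3\alpha^{3/4}\widehat L(1)\le C'\widehat L(1).
\]

In the IID case $W_i(\theta^*)=\xi_i-\hC$. We have $\rho(t)\le t$ for $t\ge-1$, and $\rho(t)<0$ for $t<-1$. Miscoverage therefore implies $\sum_{i\notin F}(\xi_i-\hC)>0$ for some $F$ with $|F|\le k$. It follows that $n\hC/2\le|S(\xi)|+\sqrt k\,V(\xi)$. The right side has second moment at most $4kB^2$, and Markov's inequality gives the last claim.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:exact}]
Convexity gives $W_i^\partial(\theta)\ge W_i(\theta)$, so the inclusion follows from Proposition~\ref{prop:basic}(a). Put $v=\hth-\theta^*$. For $s\in(0,1]$, the quotient $f_{\theta^*+sv}/s$ lies between the integrable functions $-f_{\theta^*-v}$ and $f_{\theta^*+v}$. By dominated convergence, $-\E[W_i^\partial(\theta^*)\mid\mathcal D_1]$ is the derivative of $\theta\mapsto P_if_\theta$ in direction $v$ at its minimizer, which is zero. Now apply Lemma~\ref{lem:null} to $W^\partial(\theta^*)/B^\partial$.
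\end{proof}

\section{Proofs from Section~\ref{sec:rates}}
\subsection{Preliminaries}
For independent centered processes $Y_i$, (F3), Jensen's inequality and (F2) give
\begin{equation}\label{eq:square}
\E\sup_g\Big(\sum_iY_i^2\Big)^{1/2}\le\sqrt2\,\E\sup_g\Big|\sum_i\epsilon_iY_i\Big|\le2\sqrt2\,\E\sup_g\Big|\sum_iY_i\Big|.
\end{equation}

\begin{lemma}\label{lem:kappa}
If $\mathcal D_2$ is IID from $P$, then $\kappa_{k/n}(g)\le10\sqrt k\,\E|(\PP_n-P)g|$.
\end{lemma}
\begin{proof}
Since $\kappa_{k/n}\le\sqrt k\,\kappa_{1/n}$, it suffices to treat $\kappa_{1/n}$. Let $|h|\le1$ and $Ph^2\le1/n$, and put $h_i=h(Z_i)$ and $Y_i=g(Z_i)-Pg$. The event $A_i=\{\sum_{j\ne i}h_j^2\le2\}$ is independent of $Z_i$ and has probability at least $1/2$. On $\bigcup_iA_i$ we have $\sum_jh_j^2\le3$. By the Cauchy--Schwarz inequality and \eqref{eq:square},
\[
nP[h(g-Pg)]\le2\E\sum_i|h_iY_i|\one_{A_i}\le2\sqrt3\,\E\Big(\sum_iY_i^2\Big)^{1/2}\le4\sqrt6\,\E\Big|\sum_iY_i\Big|.\qedhere
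\]
\end{proof}

\begin{lemma}\label{lem:peel}
Take $\uf_\theta=f_\theta$, assume {\normalfont(A1)}, and let $M\ge1$ and $r=c_0R^{1+\gamma}$. Under {\normalfont(A2)}, $R\ge M\delta_n$ implies $\mathcal E(r)\le CM^{-(1+\gamma-q)}$. Under {\normalfont(K)}, $R\ge Mu_{n,k}$ implies $\mathcal K(r)\le CM^{-(1+\gamma-q)}$. Here $C$ depends only on $\gamma$ and $q$.
\end{lemma}
\begin{proof}
On the shell $2^jR\le\|\theta-\theta^*\|<2^{j+1}R$, we have $\CC(\theta)\ge2^{j(1+\gamma)}r$. Hence
\[
\mathcal E(r)\le\frac{\phi_n(R)}{r}+\sum_{j\ge0}\frac{\phi_n(2^{j+1}R)}{2^{j(1+\gamma)}r}\le C\,\frac{\phi_n(R)}{c_0R^{1+\gamma}}\le C\Big(\frac R{\delta_n}\Big)^{-(1+\gamma-q)}.
\]
The argument for $\mathcal K$ is the same, with $\omega_k$ in place of $\phi_n$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:clt} and Proposition~\ref{prop:neg}}
\begin{proof}[\bfseries Proof of Theorem~\ref{thm:clt}]
For $r>0$, define
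\[
\Xi=\sup_{\theta}\frac{|(\PP_n-\bP)f_\theta|+n^{-1/2}z_\alpha\widehat\sigma(f_\theta)}{\CC(\theta)\vee r}.
\]
Since $n\ge2$, we have $n^{-1}\widehat\sigma(g)^2\le2n^{-2}\sum_i(g(Z_i)-\bP g)^2$. Applying \eqref{eq:square} to the functions $f_\theta/(\CC(\theta)\vee r)$ gives $\E\Xi\le(1+4z_\alpha)\mathcal E(r)$.

Suppose that $\theta\in\CLT$ and $\CC(\theta)>r\vee2\hC$. As $\widehat\sigma$ is a seminorm,
\[
\CC(\theta)/2\le\CC(\theta)-\hC\le\Xi\,\{\CC(\theta)+(\hC\vee r)\}\le2\Xi\,\CC(\theta),
\]
so $\Xi\ge1/4$. This has probability at most $4(1+4z_\alpha)\mathcal E(r)$. Choose $r=c_0(M\delta_n)^{1+\gamma}$ with $M=\{C(1+z_\alpha)/\varepsilon\}^{1/(1+\gamma-q)}$, and use Lemma~\ref{lem:peel} and (A1).
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:neg}]
Let $U$ be uniform on $\{-1,1\}^d$, and let $b$ be an independent Bernoulli$(1/n)$ variable. With probability $(1-1/n)^{n-1}\ge1/e$, exactly one of $n$ independent copies has $b=1$. Work on this event, and give that copy the index $1$.

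(a) Let $Z=\sqrt n\,bU$, so that $\theta^*=0$. At $\theta=sU_1/\sqrt d$ with $s\ge0$, we have $W_1=s^2-2s\sqrt{nd}$ and $W_i=s^2$ for $i>1$. The sample mean is $s^2-2s\sqrt{d/n}$, and the sample standard deviation is $2s\sqrt d$. Thus $\theta\in\CLT$ for all $0\le s\le2(1+z_\alpha)\sqrt{d/n}$.

(b) Let $X=n^{b/q_x}U$, and let $Y$ be standard normal and independent of $X$. For a unit vector $u$, we have $\E(u^\top X)^2\ge1$ and $\E|u^\top X|^{q_x}\le2\E|u^\top U|^{q_x}\le2q_x^{q_x/2}$. Take $u=U_1/\sqrt d$ and $w_i=(u^\top X_i)^2$. Then $w_1=dn^{2/q_x}$. By Markov's inequality, $\sum_{i>1}w_i<2n$ with conditional probability at least $1/2$. In that case $S(w)/V(w)<1+2n^{1-2/q_x}/d\le z$. Since $W(su)/s^2\to w$ as $s\to\infty$, the point $su$ lies in $\CLT$ for all large $s$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:ratio}}
\begin{lemma}\label{lem:uniform}
Let $Z_1,\ldots,Z_n$ be independent, let $n\ge400k$, and put $a=k/n$. Let $\mathcal G$ be a class of functions with $\bP g=1$ and $\kappa_a(g)\le\eta$ for all $g\in\mathcal G$, and with $\E\sup_{\mathcal G}|(\PP_n-\bP)g|\le\eta$. With probability at least $1-(C\eta)^{ck}$, every $g\in\mathcal G$ satisfies
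\begin{equation}\label{eq:good}
\sum_i\psi(ag(Z_i))\ge3k/4\quad\text{and}\quad\sum_i\psi(ag(Z_i))^2\le k/4.
\end{equation}
On this event, the vector $(g(Z_i))_{i\le n}$ has $G_k>k/4$. Its mean after discarding the $k$ largest and $k$ smallest entries is positive.
\end{lemma}
\begin{proof}
We may assume $\eta\le10^{-4}$. Let $H(t)=t\psi(t)=\min\{t^2,|t|\}$, so that $\psi^2\le H$ and $|\psi(t)-t|\le H(t)$.

\paragraph{Step 1: moments.} Put $v=a(g-1)$, $h=\psi(v)$ and $b^2=\bP h^2$. The function $h\min\{1,\sqrt a/b\}$ is feasible in the definition of $\kappa_a$. Hence
\[
b^2\le\bP H(v)=a\bP[h(g-1)]\le a\eta\max\{1,b/\sqrt a\}.
\]
If $b>\sqrt a$, this gives $b\le\eta\sqrt a$, a contradiction. So $\sum_iP_iH(v)\le\eta k$.

Write $ag(Z_i)=y_i+Y_i$, where $y_i=aP_ig=a+P_iv$ and $Y_i=v(Z_i)-P_iv$. Then $\sum_iy_i=k$. Let $H_0(t)=t^2$ for $|t|\le1$, and $H_0(t)=2|t|-1$ otherwise. This function is convex and even. It satisfies $H\le H_0\le2H$ and $H_0(s+t)\le2H_0(s)+2H_0(t)$. By Jensen's inequality,
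\[
\sum_iH(y_i)\le2na^2+4\eta k\le k/120,\qquad\sum_i\E H(Y_i)\le8\eta k.
\]
Consequently $\sum_i\psi(y_i)\ge k-k/120$ and $\sum_i\psi(y_i)^2\le k/120$. As $\E Y_i=0$, we also have $|\sum_i\E\psi(Y_i)^j|\le8\eta k$ for $j=1,2$.

\paragraph{Step 2: fluctuations.} For $j=1,2$, let $\Xi_j=\sup_{\mathcal G}|\sum_i\{\psi(Y_i)^j-\E\psi(Y_i)^j\}|$. The function $\psi^j$ is $j$-Lipschitz. The three parts of (F2) give
\[
\E\Xi_j\le8j\,\E\sup_{\mathcal G}\Big|\sum_iY_i\Big|\le16\eta k.
\]
The summands are bounded by $2$. The expected supremum of their sum of squares is at most
\[
2\E\sup_{\mathcal G}\sum_i\psi(Y_i)^2+2\sup_{\mathcal G}\sum_i\E\psi(Y_i)^2\le2(24\eta k)+16\eta k=64\eta k.
\]
By (F4) with $s=k/200$, both $\Xi_1$ and $\Xi_2$ are at most $16\eta k+k/200$, except with probability $C(C\eta)^{ck}$. Since $k\ge1$, the leading constant can be absorbed into the base. On the good event, $\sum_i\psi(Y_i)\ge-k/120$ and $\sum_i\psi(Y_i)^2\le k/120$ for all $g$.

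\paragraph{Step 3: assembly.} For all real $y$ and $y'$,
\[
\psi(y+y')\ge\psi(y)+\psi(y')-12\{\psi(y)^2+\psi(y')^2\},\qquad\psi(y+y')^2\le2\psi(y)^2+2\psi(y')^2.
\]
The first inequality is clear if $|y|,|y'|\le1/2$, and otherwise its right side is below $-1$. The second follows from the subadditivity of $|\psi|$. Summing gives the bounds $k-26k/120\ge3k/4$ and $4k/120\le k/4$, which prove \eqref{eq:good}.

By \eqref{eq:good}, at most $k/4$ of the numbers $ag(Z_i)$ lie outside $[-1,1]$. So $\lambda=a$ is admissible, and $G_k\ge3k/4-k/8>k/4$. For the same reason, the trimmed sum of the $ag(Z_i)$ equals that of the $\psi(ag(Z_i))$. By the Cauchy--Schwarz inequality, the $2k$ discarded values of the latter sum to at most $k/\sqrt2<3k/4$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:ratio}]
We may assume $\eta\le1/4$.

(a) Condition on $\mathcal D_1$, and let $A=\{\theta:\CC(\theta)>r\vee(\hC/\eta)\}$. For $\theta\in A$, put
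\[
g_\theta=\frac{\uf_\theta-f_{\hth}}{\bP\uf_\theta-\hC}.
\]
Then $\bP g_\theta=1$. The denominator is at least $\CC(\theta)/4$, and $\CC(\theta)\ge\hC\vee r$. Write $f_{\hth}=\uf_{\hth}+g_0$, where $g_0\ge0$ and $\bP g_0\le\hC/2$ by \eqref{eq:minorant}. Both $\E|(\PP_n-\bP)g_0|$ and $\kappa_{k/n}(g_0)$ are at most $\hC$, and $\hC\le\eta\,\CC(\theta)$ on $A$. Therefore
\[
\E\sup_{\theta\in A}|(\PP_n-\bP)g_\theta|\le4(2\mathcal E(r)+\eta)\le12\eta,\qquad\sup_{\theta\in A}\kappa_{k/n}(g_\theta)\le4(2\mathcal K(r)+\eta)\le12\eta.
\]
The vector $W(\theta)$ dominates a positive multiple of $(g_\theta(Z_i))_i$. By Lemma~\ref{lem:uniform} and Proposition~\ref{prop:basic}(a), with the stated probability, $G_k(W(\theta))>k/4\ge z^2/2$ for all $\theta\in A$.

(b) Apply Lemma~\ref{lem:uniform} on $\mathcal D_1$ to the functions
\[
g_\theta=\frac{\uf_\theta-\CC(\theta)/4+r}{\bP\uf_\theta-\CC(\theta)/4+r},\qquad\theta\in\Theta.
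\]
The denominator is at least $(\CC(\theta)\vee r)/4$, so the hypotheses hold with $4\eta$. The trimmed mean is monotone, odd and affine equivariant. On the good event, therefore, $T_k(f_\theta)>\CC(\theta)/4-r$ for all $\theta$. The criterion in \eqref{eq:init} equals $\sup_{\theta'}\{-T_k(f_{\theta'})\}\le r$ at $\theta^*$. At $\hth$ it is at least $T_k(f_{\hth})>\hC/4-r$. Hence $\hC\le8r$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
Choose $\eta=\varepsilon^{1/(ck)}/C$, with the constants of Theorem~\ref{thm:ratio}. Let $r=c_0\{M(\delta_n+u_{n,k})\}^{1+\gamma}$. By Lemma~\ref{lem:peel}, we have $\mathcal E(r)\vee\mathcal K(r)\le\eta$ for some $M\le C\varepsilon^{-C/k}$. Theorem~\ref{thm:ratio}(a) and (A1) show that, with probability at least $1-\varepsilon$, the set lies within distance $\{(r\vee(\hC/\eta))/c_0\}^{1/(1+\gamma)}$ of $\theta^*$. This proves (a). For (b), use also $\hC\le8r$.
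\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}}
Put $p_0=10^{-4}$. We first show that, for a fixed $w\in\mathbb R^n$,
\begin{equation}\label{eq:subsample}
G_k(w)\le k/4\quad\Longrightarrow\quad\PP\Big(\sum_{i\in\mathcal I}w_i\le0\Big)\ge p_0.
\end{equation}
If $w$ has fewer than $k$ non-zero entries, $\mathcal I$ misses all of them with probability at least $(1-1/k)^{k-1}\ge1/e$. Otherwise there is $\lambda>0$ such that $u_i=\psi(\lambda w_i)$ satisfies $\sum_iu_i^2=k$. This $\lambda$ is admissible, so $\sum_iu_i\le3k/4$, and hence $\sum_iu_i(1-u_i)\le-k/4$.

Let $\mathbb Q$ include each $i$ in $\mathcal I$ independently with probability $(1-u_i)/k$. Under $\mathbb Q$, no index with $u_i=1$ is included, so $\lambda\sum_{\mathcal I}w_i\le\sum_{\mathcal I}u_i$. The last sum has mean at most $-1/4$ and variance at most $2$. Cantelli's inequality gives $\mathbb Q(\sum_{\mathcal I}w_i\le0)\ge1/33$. Moreover,
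\[
\E(d\mathbb Q/d\PP)^2=\prod_i\{1+u_i^2/(k-1)\}\le e^2.
\]
By the Cauchy--Schwarz inequality, the probability in \eqref{eq:subsample} is at least $(33e)^{-2}>p_0$.

Now condition on $\mathcal D_1$. For $I\subseteq\{1,\ldots,n\}$, let $\chi_I$ be the indicator that $\sum_{i\in I}W_i(\theta)\le0$ for some $\theta\in A$. Put $\Xi=\sum_I\PP(\mathcal I=I)\chi_I$ and $\pi=\E\Xi$. Thus $\pi$ is the probability on the right side of the theorem. Since $z^2/2\le k/4$, \eqref{eq:subsample} shows that $\clip\cap A\ne\emptyset$ implies $\Xi\ge p_0$.

Apply (F5) with $h_I=e^{s\chi_I}$ and $a_I=k\,\PP(\mathcal I=I)$, noting that $\sum_{I\ni i}a_I=1$. For $s>0$, this gives $\E e^{sk\Xi}\le\exp\{k(e^s-1)\pi\}$. If $0<\pi<p_0$, Markov's inequality with $e^s=p_0/\pi$ yields
\[
\PP(\Xi\ge p_0)\le(e\pi/p_0)^{p_0k}.
\]
This bound is trivial when $\pi=0$ or $\pi\ge p_0$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
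The supremum defining $\kappa_t(f_\theta)$ is attained at some $h$, by weak-$*$ compactness in $L_\infty(P)$. Put $\tilde h=-(h-Ph)/4$ and $dQ=(1+\tilde h)\,dP$. Then $Q\in\mathcal Q$, and we take $\theta'=\theta(Q)$. Since $\CC(\theta')\ge0$ and $\theta'$ minimizes the risk under $Q$,
\[
-\kappa_t(f_{\theta'})/4\le Qf_{\theta'}\le Qf_\theta=\CC(\theta)-\kappa_t(f_\theta)/4\le-\kappa_t(f_\theta)/8.
\]
This is the first claim. Next, $Q(dP/dQ)^2=P[1/(1+\tilde h)]\le1+2P\tilde h^2\le1+t/8$. By the Cauchy--Schwarz inequality,
\[
P^{\otimes N}(\theta'\notin\widehat{\mathrm{CI}})\le\{\alpha(1+t/8)^N\}^{1/2}\le\alpha^{7/16}.
\]
Coverage under $P$ and a union bound give the second claim.

For the last claim, take $\delta=(8K^2)^{-1/(1+\gamma-q)}u$. The corresponding $\theta$ satisfies $\kappa_t(f_\theta)\ge a\delta^q/K=8Kc_0\delta^{1+\gamma}\ge8\CC(\theta)$. Hence $a\|\theta'-\theta^*\|^q\ge a\delta^q/(2K)$. \qed

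\section{Proofs from Statistical Applications}\label{sec:pf-app}
\begin{proof}[\bfseries Proof of Corollary~\ref{cor:mean}]
With $v=\theta-\theta^*$, we have $f_\theta=\|v\|_2^2-2v^\top(Z-\theta^*)$. So (A1), (A2) and (K) hold with $c_0=\gamma=q=1$ and
\[
\phi_n(\delta)=2\delta\sqrt{\mathrm{tr}(\Sigma)/n},\qquad\omega_k(\delta)=2\delta\sqrt{k\lambda_{\max}(\Sigma)/n}.
\]
Apply Theorem~\ref{thm:main}(b) with $\varepsilon=e^{-k}$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:ols}]
Write $\theta-\theta^*=su$, with $s\ge0$ and $\|u\|_\Gamma=1$. Then $f_\theta=s^2(u^\top X)^2-2s\zeta u^\top X$. Since $\E[\zeta X]=0$, we have $\CC(\theta)=s^2$. By (R), the functions
\[
\uf_\theta=s^2\min\{(u^\top X)^2,K^2\}-2s\zeta u^\top X
\]
satisfy \eqref{eq:minorant}. The map $t\mapsto\min\{t^2,K^2\}$ is $2K$-Lipschitz, and $\E\sup_u|\sum_i\epsilon_iu^\top X_i|\le\sqrt{nd}$. Also $\E\sup_u|\sum_i\zeta_iu^\top X_i|\le\bar\sigma\sqrt{nd}$, and $s/(s^2\vee r)\le r^{-1/2}$. The truncated square has variance at most $K^2$. By (F2) and the variance bound for $\kappa$,
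\[
\mathcal E(r)\le\Big(8K+\frac{2\bar\sigma}{\sqrt r}\Big)\sqrt{\frac dn},\qquad
\mathcal K(r)\le\Big(K+\frac{2\bar\sigma}{\sqrt r}\Big)\sqrt{\frac kn}.
\]
Let $\eta$ be a universal constant for which the failure probability in Theorem~\ref{thm:ratio} is at most $e^{-k}$. Both quantities are at most $\eta$ when $n\ge CK^2(d+k)$ and $r=C\bar\sigma^2(d+k)/n$. The two parts of that theorem then give $\CC(\theta)\le8r/\eta$ on $\clip$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor:manski}]
Use the pseudo-metric $d_\Delta$. Since $Pf_\theta^2=d_\Delta(\theta,\theta^*)$, (K) holds with $\omega_k(\delta)=\sqrt{k\delta/n}$. The functions $f_\theta$ are bounded by one and form a VC-subgraph class of index $O(d)$. As in the proof of [TK, Theorem 24], Theorem 2.1 of \citet{VW11} gives (A2) with
\[
\phi_n(\delta)=C\left\{\sqrt{\frac{\delta d\log(e/\delta)}{n}}+\frac{d\log(e/\delta)}{n}\right\}\quad\text{for }\delta\le1,
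\]
and $\phi_n(\delta)=\phi_n(1)$ for $\delta>1$. Both moduli satisfy the monotonicity condition with $q=1/2$. One may take $\delta_n=C\{d\log(en/d)/n\}^{1/(1+2\gamma)}$ and $u_{n,k}=\{k/(c_0^2n)\}^{1/(1+2\gamma)}$. Apply Theorem~\ref{thm:main}(b) with $\varepsilon=e^{-k}$.
\end{proof}

\end{document}
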